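\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{{\sc Conjecture}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak g}}
\def\Gp{{\mathfrak p}}
\def\BC{{\mathbf C}}
\def\BZ{{\mathbf Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The center of a quantum group]
{Unique factorization and rationality for the center of a quantum group
at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the simply connected De Concini--Kac quantized enveloping
algebra of a complex simple Lie algebra at a root of unity of odd order
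$\ell$, prime to $3$ in type $G_2$.
We prove that the center of $U$ is a unique factorization domain and
that its field of fractions is purely transcendental.
This settles two conjectures, the first of which goes back to Braun and
Hajarnavis. Tange had proved them in type $A$, the first one when $\ell$
is a prime power.
We also determine the normal elements of $U$, and the divisor class group
of the center for every lattice between the root lattice and the weight
lattice.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The enveloping algebra of a reductive Lie algebra in positive
characteristic is a finite module over its center, and so is a
De Concini--Kac quantized enveloping algebra at a root of unity.
In both cases the spectrum of the center is a normal variety which
generically parametrizes the irreducible representations.
Braun and Hajarnavis \cite{BH} showed that these centers are locally
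factorial. They conjectured that the center is a unique factorization
domain in the first case, and suggested the same in the second.

For enveloping algebras the problem has been solved.
Premet and Tange \cite{PT} treated type $A$, and Tange \cite{Ta2} treated
all reductive Lie algebras satisfying the standard hypotheses.
These papers also prove that the center has a purely transcendental field
of fractions.
The subject of this paper is the quantum case.

\subsection{}
\label{subsec:setting}
Let $\Gg$ be a complex simple Lie algebra with weight lattice $P$ and root
lattice $Q$.
We fix an odd integer $\ell>1$, prime to $3$ if $\Gg$ is of type $G_2$, and
a primitive $\ell$-th root of unity $\zeta\in\BC$.
For a lattice $M$ with $Q\subset M\subset P$, let $U_M$ be the
De Concini--Kac quantized enveloping algebra of $\Gg$ at $q=\zeta$ whose
Cartan part is the group algebra of $M$, and let $Z_M$ be its center.
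The algebra $U_Q$ is that of \cite{DK}, and $U=U_P$ is the simply connected
form of De Concini--Kac--Procesi \cite{DKP}.
We write $Z=Z_P$.
The following two conjectures are considered in \cite{Ta1}.

\begin{conjecture}
\label{conj}
\begin{itemize}
\item[(i)] $Z$ is a unique factorization domain.
\item[(ii)] The field $\Frac Z$ is purely transcendental over $\BC$.
\end{itemize}
\end{conjecture}

For $\Gg=\mathfrak{sl}_n$, Tange \cite{Ta1} proved (ii), and he proved (i)
under the further assumption that $\ell$ is a power of a prime.
As far as we know, the remaining cases have been open.

\subsection{}
We prove Conjecture \ref{conj} for all $\Gg$ and $\ell$ as in
\ref{subsec:setting}, and we answer the same questions for every $M$.

\begin{theorem}
\label{thm:intro}
Let $Q\subset M\subset P$.
\begin{itemize}
\item[(i)]
$Z_M$ is a normal domain with divisor class group
\[
\Cl(Z_M)\cong P/(M+\ell P).
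\]
Thus $Z_M$ is a unique factorization domain if and only if $\ell$ is prime
to the index $[P:M]$. In particular $Z$ is a unique factorization domain.
\item[(ii)]
$\Frac Z_M$ is purely transcendental over $\BC$.
\end{itemize}
\end{theorem}

We sketch the argument for $M=P$.
Let $G$ be the simply connected group with Lie algebra $\Gg$, and let
$C=T/W$ be its adjoint quotient.
By \cite{DKP} we have
\[
\Spec Z\cong X\times_G V,\qquad V=G\times_C C,
\]
where $X$ is an unramified covering of degree $2^r$ of the big cell of
$G$, the integer $r$ is the rank, and $C\to C$ is induced by the $\ell$-th
power map.

The variety $V$ is easy to handle, because its regular semisimple part is
isomorphic to an open subset of $G$.
This step is the multiplicative analogue of the method of \cite{Ta2}.
What has no counterpart for enveloping algebras is the covering $X$.
It adjoins square roots of the $r$ principal minors, and such an operation
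preserves neither factoriality nor rationality in general.

We deal with it on the open Bruhat cell $Bw_0B$.
Conjugation by the unipotent radical $N^+$ of $B$ identifies the part of
$V$ above this cell with a product $N^+\times\Sigma$.
In Lusztig's coordinates on $N^+$ each principal minor is a monomial times
a unit on $\Sigma$, so its square root can be used as a new coordinate.
In this way we find an open subset
\begin{equation}
\label{eq:intro}
(\BC^\times)^{\nu-r}\times\Sigma\times T\subset\Spec Z,
\end{equation}
where $\nu$ is the number of positive roots and $\Sigma$ is factorial and
rational.
It remains to see that the prime divisors outside \eqref{eq:intro} are
principal.
They lie over divisors of $G$ which stay irreducible in $V$.
Since the degrees $2^r$ of $X$ and $\ell^r$ of $V$ over $G$ are coprime,
each of them is the full inverse image of a prime divisor of the factorial
variety $X$.

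\subsection{}
We do not treat roots of unity of even order, for which the center has a
different description.
The last step above does need $\ell$ to be odd.
For $G=SL_2(\BC)$ and $\ell=2$ the variety $X\times_GV$ is the hypersurface
\[
abt^2=(c-t-t^{-1})(c+t+t^{-1})\qquad(a,b,c\in\BC,\ t\in\BC^\times),
\]
which is not factorial.

\subsection{}
The factoriality of $Z$ has consequences for $U$ itself
(Theorem \ref{thm:normal} and Corollary \ref{cor:aut}).
Every prime ideal of height one in $U$ is generated by a central element,
so $U$ is a unique factorization ring in the sense of Chatters--Jordan
\cite{CJ}.
Every normal element of $U$ is a central element times some $K_\lambda$, and
every automorphism of $U$ over $Z$ is conjugation by some $K_\lambda$.
The statement on normal elements is what lets us pass from $P$ to a general
lattice $M$.

\subsection{}
Section 2 states the known results on $U$ that we use.
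The variety $V$ is studied in Section 3, and the coordinates on the open
Bruhat cell are set up in Section 4.
Section 5 treats $X\times_GV$.
We return to quantum groups and prove Theorem \ref{thm:intro} in Section 6.

\subsection{}
\label{subsec:notation}
Schemes are over $\BC$. Fibers and inverse images are scheme-theoretic.
An integral affine scheme $S$ is called factorial if $\BC[S]$ is a unique
factorization domain.
We will use three standard facts of commutative algebra
(see \cite[\S7, \S16]{Fo} for (b) and (c)).
\begin{itemize}
\item[(a)]
A flat algebra $A$ over a domain $R$ embeds in $A\otimes_R\Frac R$.
Hence $A$ is a domain if $A\otimes_R\Frac R$ is.
\item[(b)]
(Nagata) Let $R$ be a Noetherian domain, and let $f\in R$ be a unit times a
product of prime elements. If $R[f^{-1}]$ is a unique factorization domain,
then so is $R$.
\item[(c)]
(Samuel) Let a finite group $\Gamma$ act on a factorial affine variety $S$,
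freely outside a closed subset of codimension at least two.
Then $\Cl(\BC[S]^\Gamma)\cong H^1(\Gamma,\BC[S]^\times)$.
\end{itemize}

\section{Quantized enveloping algebras}
\subsection{}
Let $G$ be the connected, simply connected algebraic group with Lie algebra
$\Gg$. We fix opposite Borel subgroups $B=TN^+$ and $TN^-$ with common
maximal torus $T$, and identify $P$ with the character group of $T$.
Let $W$ be the Weyl group and $w_0$ its longest element, of length $\nu$.
For $1\leqq i\leqq r$ we have the simple root $\alpha_i$, the simple
reflection $s_i$ and the fundamental weight $\varpi_i$.
We normalize the $W$-invariant form on $P$ so that short roots have squared
length $2$, and put $d_i=(\alpha_i,\alpha_i)/2$.
By our assumption $\ell$ is prime to every $d_i$.

The $\BC$-algebra $U$ is generated by $E_i$, $F_i$ $(1\leqq i\leqq r)$ and
$K_\lambda$ $(\lambda\in P)$, subject to the quantum Serre relations at
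$q=\zeta$ and
\begin{gather*}
K_0=1,\qquad K_\lambda K_\mu=K_{\lambda+\mu},\\
K_\lambda E_i=\zeta^{(\lambda,\alpha_i)}E_iK_\lambda,\qquad
K_\lambda F_i=\zeta^{-(\lambda,\alpha_i)}F_iK_\lambda,\\
E_iF_j-F_jE_i=\delta_{ij}
\frac{K_{\alpha_i}-K_{-\alpha_i}}{\zeta^{d_i}-\zeta^{-d_i}}.
\end{gather*}
It is graded by $Q$, with $E_i$, $F_i$, $K_\lambda$ in degrees $\alpha_i$,
$-\alpha_i$, $0$.
The subalgebra generated by the $E_i$, the $F_i$ and the $K_\lambda$ with
$\lambda\in M$ is $U_M$.

A reduced expression of $w_0$ gives root vectors $E_\beta$, $F_\beta\in U_Q$
for the positive roots $\beta$.
Their ordered monomials form a basis of $U_M$ over the group algebra
$\BC[M]=\bigoplus_{\lambda\in M}\BC K_\lambda$.
Moreover, $U$ has a filtration indexed by the lexicographically ordered
monoid $\BZ_{\geqq0}^{2\nu+1}$, whose part of degree zero is $\BC[P]$ and
whose associated graded algebra is an iterated skew polynomial ring over
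$\BC[P]$ (see \cite{DK}, \cite{DP}).
Hence $U$ is a Noetherian domain and its units lie in $\BC[P]$.
The element $K_\lambda$ commutes with all $E_i$ if and only if
$\lambda\in\ell P$, and it is then central. Therefore
\begin{equation}
\label{eq:units}
U^\times=\bigsqcup_{\lambda\in P}\BC^\times K_\lambda,
\qquad
Z^\times=\bigsqcup_{\lambda\in\ell P}\BC^\times K_\lambda.
\end{equation}

\subsection{}
\label{subsec:Y}
Put $C=T/W$. It is an affine space whose coordinates are the characters of
the fundamental representations.
Let $\chi:G\to C$ be the adjoint quotient, and let $\psi:C\to C$ be induced
by $t\mapsto t^\ell$.
We set
\[
X=N^-\times T\times N^+,\qquad
\pi:X\to G,\quad\pi(u_-,t,u_+)=u_-t^2u_+.
\]
Then $X$ is factorial, and $\pi$ is an \'etale Galois covering of the big
cell $N^-TN^+$ with group $\{t\in T\mid t^2=1\}$, of order $2^r$.
We define $Y$ to be the fiber product
\begin{equation}
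\label{eq:Y}
Y=\{(x,c)\in X\times C\mid\chi(\pi(x))=\psi(c)\}.
\end{equation}

Let $Z_0\subset Z$ be the subalgebra generated by the $E_\beta^\ell$,
$F_\beta^\ell$ and $K_{\ell\lambda}$.
Let $Z_1\subset Z$ be the Harish-Chandra center, that is, the specialization
of the center at generic $q$.
The Harish-Chandra isomorphism $Z_1\cong\BC[T]^W=\BC[C]$ sends $z$ to the
function $f$ with the following property.
For $s\in T$, the element $z$ acts as $f(s^2t_\rho)$ on the Verma module on
whose highest weight vector $K_\lambda$ acts as $\lambda(s)$.
Here $t_\rho\in T$ is given by $\lambda(t_\rho)=\zeta^{(2\rho,\lambda)}$,
and $2\rho$ is the sum of the positive roots.

\begin{theorem}[\cite{DKP}; see also {\cite[\S\S19--21]{DP}}]
\label{thm:DKP}
\begin{itemize}
\item[(i)] $U$ is a free $Z_0$-module of finite rank.
\item[(ii)]
There is an isomorphism $Z_0\cong\BC[X]$ under which $K_{\ell\lambda}$
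corresponds to the function $\lambda(t)$, and the functions on
$N^-\times N^+$ correspond to elements of $U_Q$.
\item[(iii)]
Together with $Z_1\cong\BC[C]$ it induces an isomorphism
\[
Z\cong Z_0\otimes_{Z_0\cap Z_1}Z_1\cong\BC[Y].
\]
\end{itemize}
\end{theorem}

Brown and Goodearl showed that the Azumaya locus of $U$ is the smooth locus
of the normal variety $\Spec Z$. We need only the following part of this
result, and it is not used in the proof of Conjecture \ref{conj}.

\begin{theorem}[\cite{BG}]
\label{thm:BG}
For every prime ideal $\Gp$ of height one in $Z$, the localization $U_\Gp$
is an Azumaya algebra over $Z_\Gp$.
\end{theorem}

\subsection{}
\label{subsec:Gamma}
The center $Z(G)=\Hom(P/Q,\BC^\times)$ of $G$ acts on $U$ by
\[
\gamma(E_i)=E_i,\qquad\gamma(F_i)=F_i,\qquad
\gamma(K_\lambda)=\lambda(\gamma)K_\lambda.
\]
For $\Gamma=\Hom(P/M,\BC^\times)\subset Z(G)$, the basis of ordered monomials
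shows that $U^\Gamma=U_M$.

The group $Z(G)$ also acts on $C=T/W$ by multiplication.
Its action on $U$ preserves $Z_0$ and $Z_1$.
The action on $Z_0$ is read off from Theorem \ref{thm:DKP} (ii).
The action on $Z_1$ is found by noting that twisting by $\gamma$ replaces
the parameter $s$ of a Verma module with $\gamma s$.
The resulting action on $Y$ is
\begin{equation}
\label{eq:action}
\gamma\cdot(u_-,t,u_+,c)=(u_-,\gamma^\ell t,u_+,\gamma^2c).
\end{equation}

\section{The adjoint quotient}
\subsection{}
We consider the fiber product
\[
V=\{(g,c)\in G\times C\mid\chi(g)=\psi(c)\}
\]
and the projection $p:V\to G$. By \eqref{eq:Y} we have $Y=X\times_GV$.
The morphism $\psi$ is finite and surjective of degree $\ell^r$.
It is flat because $C$ is smooth.
Hence $p$ is finite and flat of degree $\ell^r$.

By Steinberg \cite[\S6, \S8]{St} the morphism $\chi$ is flat, and all its
fibers are reduced and irreducible.
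The same then holds for the projection $V\to C$. In view of
\ref{subsec:notation} (a) this gives the following.

\begin{lemma}
\label{lem:vertical}
The inverse image in $V$ of an integral closed subscheme of $C$ is integral.
In particular $V$ is integral, and the prime elements of $\BC[C]$ remain
prime in $\BC[V]$.
\end{lemma}

\subsection{}
Let $G^\circ\subset G$ be the set of regular semisimple elements, and put
$T^\circ=T\cap G^\circ$ and $C^\circ=T^\circ/W$.
We have $G^\circ=\chi^{-1}(C^\circ)$, and $C^\circ$ is the non-vanishing
locus of the discriminant $d\in\BC[C]$.
Since $G$ is simply connected, the centralizer of an element of $T^\circ$ is
$T$. In particular $W$ acts freely on $T^\circ$.
If $t^\ell\in T^\circ$, then $t\in T^\circ$.
It follows that $\psi$ is \'etale over $C^\circ$, and hence that $p$ is
\'etale over $G^\circ$.

Define
\[
\theta:G\to V,\qquad\theta(x)=(x^\ell,\chi(x)).
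\]
We let $G$ act on $V$ by conjugation on the first factor, and we let
$z\in Z(G)$ act by $z\cdot(g,c)=(z^\ell g,zc)$.
Then $\theta$ intertwines these actions with the conjugation action of $G$
and the multiplication action of $Z(G)$ on $G$.

\begin{lemma}
\label{lem:theta}
The morphism $\theta$ induces an isomorphism
\[
\{x\in G\mid x^\ell\in G^\circ\}\cong p^{-1}(G^\circ).
\]
It maps $\{t\in T\mid t^\ell\in T^\circ\}$ onto $p^{-1}(T^\circ)$.
In particular $p^{-1}(T^\circ)$ is connected.
\end{lemma}
\begin{proof}
Let $(g,c)\in V$ with $g\in T^\circ$.
Any $x\in G$ with $x^\ell=g$ commutes with $g$, and so lies in $T$.
Choose $t\in T$ with $\chi(t)=c$. The elements of $T$ above $c$ are the
$w(t)$ for $w\in W$.
Since $\chi(t^\ell)=\chi(g)$ and $W$ acts freely on $T^\circ$, there is
exactly one $w\in W$ with $w(t)^\ell=g$.
Thus $(g,c)$ has exactly one preimage under $\theta$, and this preimage lies
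in $T$.

By $G$-equivariance the morphism in the statement is bijective.
Its target is smooth and irreducible, so it is an isomorphism by Zariski's
main theorem.
\end{proof}

\begin{proposition}
\label{prop:V}
The variety $V$ is factorial.
\end{proposition}
\begin{proof}
The open set $p^{-1}(G^\circ)$ is the non-vanishing locus of the function
$(g,c)\mapsto d(\psi(c))$.
By Lemma \ref{lem:vertical} this function is a product of prime elements of
$\BC[V]$.
By Lemma \ref{lem:theta} the ring $\BC[p^{-1}(G^\circ)]$ is a localization of
$\BC[G]$, and $\BC[G]$ is a unique factorization domain since $G$ is simply
connected \cite{Po}.
Now apply \ref{subsec:notation} (b).
\end{proof}

\section{Bruhat cells}
\subsection{}
Let $\varphi_i:SL_2(\BC)\to G$ be a homomorphism attached to $\alpha_i$, and
set
\[
x_i(a)=\varphi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
y_i(a)=\varphi_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
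n_i=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_\nu}$.
The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$ run through the
positive roots, and $n=(n_{i_1}\cdots n_{i_\nu})^{-1}$ represents $w_0$.
For $a=(a_1,\dots,a_\nu)\in(\BC^\times)^\nu$ put
\[
u(a)=x_{i_1}(a_1)\cdots x_{i_\nu}(a_\nu)\in N^+,\qquad
\tau(a)=\prod_{k=1}^\nu\beta_k^\vee(a_k)\in T.
\]
The map $a\mapsto u(a)$ is Lusztig's parametrization \cite{L}.
It is an isomorphism from $(\BC^\times)^\nu$ onto an open subset $A$ of $N^+$
(see \cite[Theorem 1.2]{FZ}).
The next formula is standard in the theory of total positivity.

\begin{lemma}
\label{lem:Lusztig}
We have $u(a)n\in N^-\tau(a)N^+$ for all $a\in(\BC^\times)^\nu$.
\end{lemma}
\begin{proof}
A computation in $SL_2(\BC)$ gives
\[
x_i(b)=y_i(b^{-1})\,\alpha_i^\vee(b)n_i\,y_i(b^{-1})\qquad(b\in\BC^\times).
\]
If $m$, $m'$ normalize $T$ and the lengths of their images in $W$ add up to
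the length of the image of $mm'$, then $N^-mN^-m'N^-=N^-mm'N^-$. Hence
\[
u(a)\in N^-\alpha_{i_1}^\vee(a_1)n_{i_1}\cdots
\alpha_{i_\nu}^\vee(a_\nu)n_{i_\nu}N^-
=N^-\tau(a)n^{-1}N^-.
\]
The assertion follows from $n^{-1}N^-n=N^+$.
\end{proof}

\subsection{}
Multiplication gives an isomorphism $N^+\times nB\cong Bw_0B$.
Since $nB$ is stable under right multiplication by $N^+$, we also have the
isomorphism
\begin{equation}
\label{eq:cell}
N^+\times nB\cong Bw_0B,\qquad(u,b)\mapsto ubu^{-1}.
\end{equation}
Put $\Sigma=p^{-1}(nB)$.
As $\chi$ is invariant under conjugation, \eqref{eq:cell} lifts to an
isomorphism
\begin{equation}
\label{eq:cellV}
N^+\times\Sigma\cong p^{-1}(Bw_0B),\qquad(u,(b,c))\mapsto(ubu^{-1},c).
\end{equation}
On the left sides of \eqref{eq:cell} and \eqref{eq:cellV}, the group $N^+$
acts by left translation on the first factor, and $Z(G)$ acts only on the
second factor.

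\begin{proposition}
\label{prop:Sigma}
\begin{itemize}
\item[(i)] The affine scheme $\Sigma$ is integral and factorial.
\item[(ii)]
There is a $Z(G)$-equivariant isomorphism of fields
$\BC(\Sigma)\cong\BC(nB)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The complement of $Bw_0B$ in $G$ is a divisor, hence the zero set of one
function.
By \eqref{eq:cellV} a polynomial ring over $\BC[\Sigma]$ is therefore a
localization of $\BC[V]$.
This ring is a unique factorization domain by Proposition \ref{prop:V}, and
hence so is $\BC[\Sigma]$.

(ii) By \eqref{eq:cellV}, Lemma \ref{lem:theta} and \eqref{eq:cell} we have
\[
\BC(\Sigma)\cong\BC(V)^{N^+}\cong\BC(G)^{N^+}\cong\BC(nB),
\]
where $N^+$ acts by conjugation and the middle isomorphism is $\theta^*$.
All three isomorphisms commute with $Z(G)$.
\end{proof}

\subsection{}
Let $\Omega\subset G$ be the image of $A\times nB$ under \eqref{eq:cell}.
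Since $A$ is affine, $N^+\setminus A$ has pure codimension one in $N^+$.
Hence $G\setminus\Omega$ is a union of prime divisors, each of which is of
one of the following two kinds:
\begin{itemize}
\item[(1)] the closure of $Bw_0s_iB$, where $1\leqq i\leqq r$;
\item[(2)] the closure of the image of $D\times nB$, where $D$ is an
irreducible component of $N^+\setminus A$.
\end{itemize}

\begin{lemma}
\label{lem:boundary}
If $E$ is an irreducible component of $G\setminus\Omega$ with its reduced
structure, then $p^{-1}(E)$ is integral.
\end{lemma}
\begin{proof}
Since $p$ is flat, by \ref{subsec:notation} (a) it is enough to find a
non-empty open subset of $E$ whose inverse image is integral.

For $E$ of the second kind we take $E\cap Bw_0B$.
Its inverse image is $D\times\Sigma$ by \eqref{eq:cellV}, and this is
integral by Proposition \ref{prop:Sigma} (i).

Let $E$ be of the first kind.
It is the inverse image in $G$ of a Schubert variety of $G/B$.
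So it contains $T$, and it is normal (see \cite[Theorem 3.2.2]{BK}).
Put $E^\circ=E\cap G^\circ$. This is a normal irreducible variety containing
$T^\circ$.
The scheme $p^{-1}(E^\circ)$ is finite and \'etale over $E^\circ$.
Hence it is normal, and each of its connected components maps onto
$E^\circ$.
Each component therefore meets $p^{-1}(T^\circ)$, which is connected by
Lemma \ref{lem:theta}.
Thus $p^{-1}(E^\circ)$ is connected. Being normal, it is integral.
\end{proof}

\section{The covering of the big cell}
\subsection{}
We turn to $Y=X\times_GV$.
The next lemma rests on the assumption that $\ell$ is odd.

\begin{lemma}
\label{lem:coprime}
Let $E\subset G$ be an integral closed subscheme such that $p^{-1}(E)$ is
integral.
Let $F\subset X$ be an irreducible component of $\pi^{-1}(E)$ with its
reduced structure.
Then the inverse image $F\times_GV$ of $F$ in $Y$ is integral.
\end{lemma}
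\begin{proof}
The morphism $\pi$ is an \'etale Galois covering of degree $2^r$ of an open
subset of $G$. Hence $F$ dominates $E$, and $[\BC(F):\BC(E)]$ is a power of
$2$.
On the other hand $[\BC(p^{-1}(E)):\BC(E)]=\ell^r$.
These degrees are coprime, so
\[
\BC(F)\otimes_{\BC(E)}\BC(p^{-1}(E))
\]
is a field.
Its spectrum is the generic fiber of the finite flat morphism
$F\times_GV\to F$. The assertion follows from \ref{subsec:notation} (a).
\end{proof}

Taking $E=G$ we see that $Y$ is integral.
Let $Y_\Omega\subset Y$ be the inverse image of $\Omega\subset G$.

\begin{proposition}
\label{prop:chart}
There is an isomorphism
\[
Y_\Omega\cong(\BC^\times)^{\nu-r}\times\Sigma\times T
\]
under which the action \eqref{eq:action} of $\gamma\in Z(G)$ becomes
\[
(a',\sigma,t)\mapsto(a',\gamma^2\cdot\sigma,\gamma^\ell t).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:cellV} we have $p^{-1}(\Omega)\cong(\BC^\times)^\nu\times\Sigma$,
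and the point $(a,\sigma)$ lies over $g=u(a)p(\sigma)u(a)^{-1}$.
Define a morphism $h:\Sigma\to T$ by $p(\sigma)\in nh(\sigma)N^+$.
By Lemma \ref{lem:Lusztig},
\[
g\in u(a)n\,h(\sigma)N^+\subset N^-\tau(a)h(\sigma)N^+.
\]
Now $X$ is the base change of the squaring map $T\to T$ along the projection
$N^-TN^+\to T$. Therefore
\begin{equation}
\label{eq:chart}
Y_\Omega\cong
\{(a,\sigma,t)\in(\BC^\times)^\nu\times\Sigma\times T\mid
\tau(a)h(\sigma)=t^2\}.
\end{equation}

Let $J$ be the set of the $r$ indices $k$ for which $\beta_k$ is a simple
root.
Since $G$ is simply connected, the map
\[
(\BC^\times)^J\to T,\qquad(a_k)_{k\in J}\mapsto\prod_{k\in J}\beta_k^\vee(a_k)
\]
is an isomorphism.
So the equation in \eqref{eq:chart} expresses $(a_k)_{k\in J}$ as a regular
function of $a'=(a_k)_{k\notin J}$, $\sigma$ and $t$, and it imposes no
condition on these. This gives the isomorphism.

By \eqref{eq:action}, the action of $\gamma$ on $Y$ lies over the action of
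$\gamma^2$ on $V$. The latter fixes $a$ and sends $\sigma$ to
$\gamma^2\cdot\sigma$. This gives the formula for the action.
\end{proof}

\subsection{}
\begin{theorem}
\label{thm:factorial}
The variety $Y$ is factorial.
\end{theorem}
\begin{proof}
Since $X$ is factorial, the divisor $\pi^{-1}(G\setminus\Omega)$ is the zero
set of a product $f=f_1\cdots f_m$ of prime elements of $\BC[X]$.
The zero set $F_j$ of $f_j$ is an irreducible component of $\pi^{-1}(E)$ for
some irreducible component $E$ of $G\setminus\Omega$.
By Lemma \ref{lem:boundary} and Lemma \ref{lem:coprime}, the ring
\[
\BC[Y]/f_j\BC[Y]=\BC[F_j\times_GV]
\]
is a domain. Thus each $f_j$ is a prime element of $\BC[Y]$.
The ring $\BC[Y][f^{-1}]=\BC[Y_\Omega]$ is a Laurent polynomial ring over
$\BC[\Sigma]$ by Proposition \ref{prop:chart}.
It is a unique factorization domain by Proposition \ref{prop:Sigma} (i).
The theorem now follows from \ref{subsec:notation} (b).
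\end{proof}

\begin{theorem}
\label{thm:rational}
For every subgroup $\Gamma$ of $Z(G)$, acting on $Y$ by \eqref{eq:action},
the field $\BC(Y)^\Gamma$ is purely transcendental over $\BC$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:chart} it suffices to prove this for
$\BC(\Sigma\times T)^\Gamma$.
Put $L=\BC(\Sigma)$ and
\[
\Gamma_0=\{\gamma\in\Gamma\mid\gamma^2=1\},\qquad
\Gamma_1=\{\gamma^2\mid\gamma\in\Gamma\}.
\]
By Proposition \ref{prop:Sigma} (ii), the kernel of the action of $\Gamma$ on
$L$ is $\Gamma_0$, and
\[
L^\Gamma\cong\BC(nB)^{\Gamma_1}\cong\BC((T/\Gamma_1)\times N^+).
\]
This field is purely transcendental over $\BC$, since $T/\Gamma_1$ is a torus.

An element $\gamma\in\Gamma_0$ acts on $T$ as multiplication by
$\gamma^\ell=\gamma$. Hence
\[
\BC(\Sigma\times T)^{\Gamma_0}=L(\xi_1,\dots,\xi_r),
\]
where $\xi_1,\dots,\xi_r$ is a basis of the character group of
$T/\Gamma_0$.
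Each $\xi_i$ is an eigenvector for $\Gamma/\Gamma_0$.
By the normal basis theorem every character of $\Gamma/\Gamma_0$ occurs in
$L$. So there are $b_i\in L^\times$ such that the $b_i\xi_i$ are
$\Gamma$-invariant.
These elements generate $L(\xi_1,\dots,\xi_r)$ over $L$ and are algebraically
independent over $L$. Therefore
\[
\BC(\Sigma\times T)^\Gamma=L^\Gamma(b_1\xi_1,\dots,b_r\xi_r),
\]
which is purely transcendental over $\BC$.
\end{proof}

\section{Main result}
\subsection{}
By Theorem \ref{thm:DKP} we have $Z\cong\BC[Y]$.
Hence Theorem \ref{thm:factorial}, together with Theorem \ref{thm:rational}
for the trivial group, proves Conjecture \ref{conj}.

\begin{theorem}
\label{thm:main}
The center $Z$ of $U$ is a unique factorization domain, and $\Frac Z$ is
purely transcendental over $\BC$.
\end{theorem}

\subsection{}
We next transfer unique factorization from $Z$ to $U$.
Inside the division algebra $\Frac U=U\otimes_{Z_0}\Frac Z_0$ we have
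\begin{equation}
\label{eq:intersection}
U=\bigcap_\Gp U_\Gp,
\end{equation}
where $\Gp$ runs over the prime ideals of height one in $Z$.
Indeed, let $a$ belong to the right side.
The ideal $I=\{z\in Z\mid za\in U\}$ lies in no such $\Gp$, so its zero set
has codimension at least two.
Since $Z$ is finite over $Z_0$, the same holds for the zero set of
$I\cap Z_0$ in $\Spec Z_0$.
As $U$ is free over the normal domain $Z_0$, we get $a\in U$.

Recall that $a\in U$ is called normal if $aU=Ua$.

\begin{theorem}
\label{thm:normal}
\begin{itemize}
\item[(i)]
The normal elements of $U$ are the elements $zK_\lambda$ with $z\in Z$ and
$\lambda\in P$.
\item[(ii)]
If $f$ is a prime element of $Z$, then $fU$ is a prime ideal of $U$.
Every non-zero prime ideal of $U$ contains an ideal of this form.
In particular every prime ideal of height one in $U$ is generated by a
central element.
\end{itemize}
\end{theorem}
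\begin{proof}
(i) The elements $zK_\lambda$ are clearly normal.
Conversely, let $a\ne0$ be normal, and let $\Gp$ be a prime ideal of height
one in $Z$. By Theorem \ref{thm:main} we have $\Gp=f_\Gp Z$ for some $f_\Gp$.
By Theorem \ref{thm:BG} every two-sided ideal of $U_\Gp$ is extended from the
discrete valuation ring $Z_\Gp$.
Hence $aU_\Gp=f_\Gp^{m_\Gp}U_\Gp$ for some $m_\Gp\geqq0$.
The ideal $aU$ contains a non-zero central element, because $a$ is invertible
in $\Frac U$. So $m_\Gp=0$ for all but finitely many $\Gp$.
Put $z=\prod_\Gp f_\Gp^{m_\Gp}$. By \eqref{eq:intersection},
\[
aU=\bigcap_\Gp aU_\Gp=\bigcap_\Gp zU_\Gp=zU.
\]
Thus $a\in zU^\times$, and we conclude by \eqref{eq:units}.

(ii) Put $\Gp=fZ$. The element $f$ is a unit at all other primes of height
one, so \eqref{eq:intersection} gives $fU=U\cap fU_\Gp$.
Hence $U/fU$ embeds in its central localization $U_\Gp/\Gp U_\Gp$.
The latter is a simple algebra by Theorem \ref{thm:BG}, and so $U/fU$ is a
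prime ring.
Finally, a non-zero prime ideal of $U$ meets $Z$ in a non-zero prime ideal,
and this contains a prime element by Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
\label{cor:aut}
Every $Z$-algebra automorphism of $U$ is conjugation by $K_\lambda$ for some
$\lambda\in P$. These automorphisms form a group isomorphic to $P/\ell P$.
\end{corollary}
\begin{proof}
By the Skolem--Noether theorem such an automorphism is conjugation by a
non-zero element $a$ of $\Frac U$.
After multiplying by a central element we may assume $a\in U$.
Then $a$ is normal, and Theorem \ref{thm:normal} (i) applies.
The last assertion follows from \eqref{eq:units}.
\end{proof}

\subsection{}
Now let $Q\subset M\subset P$ and put $\Gamma=\Hom(P/M,\BC^\times)$.

\begin{lemma}
\label{lem:ZM}
We have $Z_M=Z^\Gamma$.
\end{lemma}
\begin{proof}
By \ref{subsec:Gamma} we have $Z^\Gamma=Z\cap U_M$, so we must show that
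$Z_M\subset Z$.
The center $Z_M$ is a $Q$-graded subalgebra of $U_M$.
Let $a\in Z_M$ be non-zero and homogeneous.
It commutes with the $E_i$ and the $F_i$, and it commutes with each
$K_\mu$ $(\mu\in P)$ up to a non-zero scalar.
Hence $a$ is normal in $U$.
By Theorem \ref{thm:normal} (i) we can write $a=zK_\lambda$ with $z\in Z$.
Since $U$ is a domain, $K_\lambda$ commutes with all $E_i$.
Thus $\lambda\in\ell P$, and $a\in Z$.
\end{proof}

\begin{lemma}
\label{lem:free}
The group $Z(G)$ acts freely on $Y$ outside a closed subset of codimension
at least two.
\end{lemma}
\begin{proof}
Let $\gamma\in Z(G)$ with $\gamma\ne1$.
If $\gamma^\ell\ne1$, then $\gamma$ has no fixed point by \eqref{eq:action}.
Assume $\gamma^\ell=1$. Then $z=\gamma^2$ is a non-trivial element of odd
order. It acts on the $i$-th coordinate of $C$ by the scalar $\varpi_i(z)$.
Choose $i$ with $\varpi_i(z)\ne1$, and define $j$ by
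$\varpi_j=-w_0\varpi_i$. Then $\varpi_j(z)=\varpi_i(z)^{-1}\ne1$.
We have $j\ne i$, since $\varpi_i(z)$ has odd order.
Hence the fixed locus of $z$ in $C$ has codimension at least two.

The fixed locus of $\gamma$ in $Y$ lies over that of $z$ in $C$.
The projection $Y\to C$ is the composite of the \'etale morphism $Y\to V$ and
the flat morphism $V\to C$. So it is flat, and the assertion follows.
\end{proof}

\subsection{}
We can now prove Theorem \ref{thm:intro}.
By Lemma \ref{lem:ZM} we have $Z_M\cong\BC[Y]^\Gamma$.
This is a normal domain with field of fractions $\BC(Y)^\Gamma$.
Hence (ii) follows from Theorem \ref{thm:rational}.

By Theorem \ref{thm:main}, Lemma \ref{lem:free} and
\ref{subsec:notation} (c) we have
\[
\Cl(Z_M)\cong H^1(\Gamma,Z^\times).
\]
By \eqref{eq:units} there is an exact sequence of $\Gamma$-modules
\[
1\to\BC^\times\to Z^\times\to\ell P\to0,
\]
in which $\Gamma$ acts trivially on the two outer terms.
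We have
\[
H^1(\Gamma,\BC^\times)=\Hom(\Gamma,\BC^\times)=P/M,\qquad
H^1(\Gamma,\ell P)=\Hom(\Gamma,\ell P)=0.
\]
The connecting homomorphism $\ell P\to P/M$ sends $\lambda$ to the character
\[
\gamma\mapsto\gamma(K_\lambda)K_\lambda^{-1}=\lambda(\gamma),
\]
that is, to the class of $\lambda$.
Therefore $H^1(\Gamma,Z^\times)\cong P/(M+\ell P)$.
This group is trivial exactly when multiplication by $\ell$ is surjective on
the finite group $P/M$, that is, when $\ell$ is prime to $[P:M]$.
This proves (i). \qed

\end{document}
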